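\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip
\begin{center}
{\Large\bf Minimal Higgs Representations for Every\\ \medskip
Hypercharge Assignment in\\ \medskip
SO(10) Grand Unification}
\end{center}
\bigskip\bigskip

\begin{abstract}
When SO(10) is broken to SU(3)$\times$SU(2)$\times$U(1), the Higgs field
selects the fermion hypercharges from a one-parameter family. The
possibilities have been tabulated for Higgs representations of dimension up to
55440. We determine them for all irreducible representations, by means of six
inequalities and a congruence. We then obtain, in closed form, the dimension of
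the smallest Higgs representation that yields any given assignment. The number
of assignments accessible with dimension at most $L$ is asymptotic to
$(3/2\pi^2)(302400\,L)^{1/5}$. The standard-model assignment is the only one
available in every spinorial representation.
\end{abstract}
\end{titlepage}

The quarks and leptons of one generation, together with a right-handed
neutrino, fill six irreducible representations of
SU(3)$_c\times$SU(2)$_L\times$U(1)$_Y$. Grand unification accounts for this
pattern: SU(5) assembles the six into three \cite{GG}, and SO(10) into a single
16-dimensional spinor \cite{G,FM}.

SO(10) does not by itself fix the hypercharges, because two of its generators
commute with SU(3)$\times$SU(2). If $e^c$ is given unit hypercharge, the fields
$(u,d)$, $u^c$, $d^c$, $(\nu,e)$, $\nu^c$ have hypercharges $a$, $2a-1$,
$1-4a$, $-3a$, $6a-1$, where the rational number $a$ is selected by the Higgs
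field. Nature has $a=1/6$. Relabeling the fermions identifies $a$ with
$a/(6a-1)$, so one may take $0\le a\le 1/3$.

Lykken, Montroy, and Willenbrock \cite{LMW} listed the values of $a$ allowed by
each irreducible Higgs representation of dimension at most 55440, and found
twelve values in all. They stated that every rational $a$ can be reached,
though usually only with a very large representation, and they took the ease
with which $a=1/6$ is reached as evidence for SO(10). Earlier, de~Montigny and
Masip \cite{dMM} had identified, for $a=1/6$, the smallest representation
containing a neutral weight of given $B-L$. In this paper we remove the
restrictions on both the dimension and $a$. We find the values of $a$ allowed
by every irreducible representation, and the least dimension required by every
value of $a$.

We write weights in an orthonormal basis $\e_1,\dots,\e_5$, with positive roots
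$\e_i\pm\e_j$ ($i<j$). The irreducible representation\footnote{As usual,
representations of SO(10) include those of its double cover.} $V_\la$ has
highest weight $\la=(\la_1,\dots,\la_5)=\sum n_i\om_i$, where the $\om_i$ are
the fundamental weights and the Dynkin labels are
\[
[n_1,\dots,n_5]=[\la_1-\la_2,\ \la_2-\la_3,\ \la_3-\la_4,\ \la_4-\la_5,\
\la_4+\la_5].
\]
The simple roots of SU(3) are $\e_1-\e_2$ and $\e_2-\e_3$, and that of SU(2) is
$\e_4-\e_5$. A weight $\mu$ has hypercharge
$Y=2a(\mu_1+\mu_2+\mu_3)+(3a-1)(\mu_4+\mu_5)$. By a \emph{singlet} $(x,y)$ we
mean a nonzero SU(3)$\times$SU(2)-invariant vector of weight $(x,x,x,y,y)$.
Unless $x=y=0$, its expectation value selects, up to the relabeling above,
\begin{equation}
a=\frac{|y|}{3(|x|+|y|)}\,. \label{a}
\end{equation}

Our first result is that \emph{$V_\la$ contains a singlet $(x,y)$ if and only
if}
\begin{equation}
x-\la_5\in n_1+n_3+2\mathbb Z,\qquad y-\la_2\in\mathbb Z, \label{cong}
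\end{equation}
\emph{and}
\begin{subequations}\label{ineq}
\begin{align}
|x|&\le\la_3, \label{ia}\\
|y|&\le\la_2, \label{ib}\\
|x|+|y|&\le\la_2+\la_4, \label{ic}\\
|x-\la_5|+|y|&\le\la_1, \label{id}\\
|x-\la_5|+2|y|&\le\la_1+\la_2-\la_3+\la_4, \label{ie}\\
|x-\la_5|&\le\la_1+\la_2-\la_3-\la_4. \label{if}
\end{align}
\end{subequations}
For example, the 30800-dimensional representation has
$\la=(\frac52,\frac52,\frac52,\frac12,\frac12)$. The solutions are $x=\frac12$
with $|y|=\frac12,\frac32$, and $x=-\frac32,\frac52$ with $|y|=\frac12$. They
give $a=1/6$, $1/4$, $1/12$, $1/18$, the four values listed for it in
Ref.~\cite{LMW}.\footnote{That some finite system of inequalities exists is
expected on general grounds. Branching problems are governed, up to a rescaling
of the weights, by linear inequalities \cite{BS}. Ours is a limiting case of
the tensor-product problem for Spin(10), for which Kiers \cite{K} obtained 1967
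inequalities by computer and proved that no rescaling is needed (see
Ref.~\cite{O} for Spin($2n$)). We do not use these results. The closest
explicit classification we know is that of Smilga \cite{Sm}, which concerns
neutral vectors for a class of subgroups that does not include
U(3)$\times$U(2).}

Our second result concerns $D(a)$, the least dimension of an irreducible
representation with a singlet that selects $a$. For $0\le a\le1/3$, write
$1-6a=q/p$ in lowest terms with $p>0$, and set
\begin{equation}
x=\half(p+q),\qquad y=\half(p-q),\qquad b=y-x. \label{prim}
\end{equation}
Let $\delta(\la)=\dim V_\la$. \emph{Then $D(0)=120$, and for $0<a\le1/6$, with
$n=p+q$,}
\begin{equation}
D(a)=\delta(n\om_5)=
\frac{(n+1)(n+2)(n+3)^2(n+4)^2(n+5)^2(n+6)(n+7)}{302400}\,. \label{low}
\end{equation}
\emph{For $1/6<a\le1/3$,}
\begin{equation}
D(a)=\min\{\delta(A),\,\delta(B),\,\delta(C)\}, \label{high}
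\end{equation}
\emph{where}
\[
A=(y,y,x,x,x),\qquad B=(y,y,y,y,x),\qquad C=(p,p,x,0,0),
\]
\emph{and $C$ is omitted unless $x$ is an integer.} With the notation
$(z)_k=z(z+1)\cdots(z+k-1)$, Weyl's formula gives
\begin{align}
\delta(A)&=\frac{(2y+7)\,(2x+1)_3\,(b+1)_3\,(b+2)_3\,(p+3)_3\,(p+4)_3}
{43545600},\nonumber\\
\delta(B)&=\frac{(2y+3)_3\,(2y+5)_3\,(b+1)_4\,(p+1)_4}{7257600},\label{ABC}\\
\delta(C)&=\frac{(2p+7)\,(x+1)_2\,(x+2)_2\,(y+1)_2\,(p+x+5)_2\,(p+2)_4\,
[(p+3)_2]^2}{87091200}.\nonumber
\end{align}

Table 1 lists the values with $D(a)\le10^5$. All three terms of
Eq.~(\ref{high}) are needed, although only $A$ appears in the table. At
$a=5/27$ the minimum is $\delta(B)=\frac{20}{21}\delta(A)$, and at $a=8/25$ it
is $\delta(C)\approx0.967\,\delta(A)$.

\begin{table}[htb]
\begin{center}
\caption{The values of $a$ with $D(a)\le10^5$, and a representation of least
dimension for each, from Eqs.~(\ref{low})--(\ref{ABC}). The entries below
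55440 agree with Ref.~\cite{LMW}.}
\bigskip
\begin{tabular}{ccr@{\qquad\quad}ccr}
$a$ & Dynkin labels & $D(a)$ & $a$ & Dynkin labels & $D(a)$\\[6pt]
1/6 & [00001] & 16   & 5/18 & [02001] & 8064\\
1/3 & [01000] & 45   & 1/8, 1/18 & [00005] & 9504\\
0   & [00100] & 120  & 5/24 & [01003] & 17280\\
1/4 & [01001] & 560  & 2/15 & [00006] & 28314\\
1/12& [00003] & 672  & 1/5  & [01004] & 64350\\
1/9 & [00004] & 2772 & 7/24 & [03001] & 70560\\
2/9 & [01002] & 3696 & 5/36, 1/10, 1/24 & [00007] & 75504
\end{tabular}
\end{center}
\end{table}

The bound $D(a)$ also applies to reducible Higgs sectors. If the rank is to be
lowered, some irreducible component must have an expectation value along a
singlet with $Y=0$ and $(x,y)\ne(0,0)$. Conversely, such a singlet, together
with a 45 that breaks SO(10) to U(3)$\times$U(2), leaves exactly the generators
of SU(3)$\times$SU(2)$\times$U(1)$_Y$ unbroken.\footnote{As in Ref.~\cite{LMW},
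we ask only which breakings group theory permits \cite{S}. We do not construct
potentials, or count how many times a given singlet occurs.}

\bigskip
We first show that conditions (\ref{cong}) and (\ref{ineq}) are necessary.
Condition (\ref{cong}) says that the weight differs from $\la$ by an element of
the root lattice. The group SU(2)$_R$ with root $\e_4+\e_5$ commutes with
SU(3)$\times$SU(2), preserves $x$, and has $y$ as its third component. A
singlet $(x,y)$ is therefore accompanied by singlets $(x,y')$ with
$y'=-|y|,-|y|+1,\dots,|y|$. Complex conjugation reverses the signs of $\la_5$,
$x$, and $y$. It is thus enough to prove (\ref{ineq}) with the absolute-value
signs removed.

Let $f_i,\bar f_i$ be an orthonormal basis of $\mathbb C^{10}$ with weights
$\pm\e_i$. Put $W_3=\spn(f_1,f_2,f_3)$, $W_2=\spn(f_4,f_5)$, and
$W=W_3\oplus W_2$. ``Orthogonal'' will refer to the Hermitian product
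$\langle\ ,\ \rangle$, and ``null'' to the invariant bilinear form
$z\cdot z'=\langle\bar z,z'\rangle$. The five-dimensional null subspaces form
two SO(10) orbits, or families. Two such subspaces are in the same family
precisely when their intersection has odd dimension \cite{C}.

A standard moment-map argument \cite{H} turns the problem into one about
matrices. Let $v$ be the singlet, and maximize
$|\langle v,\psi\rangle|^2/\langle\psi,\psi\rangle$ over the orbit of the
highest-weight line. The maximum is positive, because the orbit spans $V_\la$.
Let it occur at the unit vector $\psi=gv_\la$. The orbit is also preserved by
the complexified group, so we may vary $\psi\to e^{sX}\psi$, with $s$ real and
$X$ a Hermitian generator of U(3)$\times$U(2). Since $v$ is an eigenvector of
$X$, stationarity says that $\langle\psi,X\psi\rangle$ equals its eigenvalue.
On the other hand $\langle\psi,X\psi\rangle=\half\tr\Phi X$, where $\Phi$ is
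the Hermitian $10\times10$ matrix defined by
\[
\Phi e_i=\la_ie_i,\qquad \Phi\bar e_i=-\la_i\bar e_i,\qquad e_i=gf_i .
\]
Taking $X=uu^\dagger-\bar u\bar u^\dagger$, with $u$ a unit vector of $W_3$ or
of $W_2$, we find
\begin{equation}
\langle u,\Phi u\rangle=-\langle\bar u,\Phi\bar u\rangle=
\begin{cases}x,&u\in W_3,\\ y,&u\in W_2.\end{cases} \label{mom}
\end{equation}
We now bound the trace of $\Phi$ on suitably chosen subspaces, as is done in
the eigenvalue problem for sums of Hermitian matrices \cite{F}.

The space $W_3$ contains a unit vector orthogonal to $e_1$ and $e_2$, so
$x\le\la_3$. The space $W_2$ contains a unit vector $w$ orthogonal to $e_1$, so
$y\le\la_2$. Next, the space $(W_3\cap e_1^\perp)\oplus\mathbb Cw$ has
dimension at least three, and so contains a unit vector $z$ orthogonal to
$e_1,e_2,e_3$. This vector lies in a plane $\spn(u,w)\subset e_1^\perp$ with
$u\in W_3$. By Eq.~(\ref{mom}) the trace of $\Phi$ on the plane is $x+y$. In an
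orthonormal basis containing $z$ the trace is at most $\la_4+\la_2$, which
proves (\ref{ic}).

The null space $E=\spn(\bar e_1,\bar e_2,\bar e_3,\bar e_4,e_5)$ is in the
family of $W$, so $E\cap W$ contains a unit vector $z$. It satisfies
$\langle z,\Phi z\rangle\le\la_5$, and it lies in a plane $\spn(u,w)$ with
$u\in W_3$ and $w\in W_2$. Hence $x+y\le\la_5+\la_1$, which is (\ref{id}).

For the last two inequalities, let $M$ be a five-dimensional null subspace,
with orthogonal projector $P$. Put $r_i=\|P\bar e_i\|^2$,
$R_k=r_1+\dots+r_k$, and $F_k=\spn(\bar e_1,\dots,\bar e_k)$. Since
$M^\perp=\bar M$, we have $\|Pe_i\|^2=1-r_i$. Therefore
\begin{equation}
\tr P\Phi=\sum_i\la_i-2(n_1R_1+n_2R_2+n_3R_3)-n_4(R_4-r_5)-n_5R_5. \label{trace}
\end{equation}
The trace of a product of two orthogonal projectors is at least the dimension
of the intersection of their ranges, so
\begin{equation}
R_k\ge\dim(M\cap F_k),\qquad R_4-r_5\ge\dim(M\cap E)-1. \label{R}
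\end{equation}
Note also that $u+\bar u'$, with $u,u'\in W_3$, is null only if $u\perp u'$.
Every null vector of $W_3\oplus\bar W_3$ therefore lies in a space
$M_3=\spn(u_1,u_2,\bar u_3)$, for some orthonormal basis $u_i$ of $W_3$.
Similarly every null vector of $W_2\oplus\bar W_2$ lies in a space
$M_2=\spn(w_1,\bar w_2)$, for some orthonormal basis $w_i$ of $W_2$. These
spaces are null, and the trace of $\Phi$ is $x$ on $M_3$ and zero on $M_2$.

To prove (\ref{ie}), choose a nonzero $z\in F_3$ with no component in
$\bar W_2$. Its component in $W_3\oplus\bar W_3$ is then null, so $z$ lies in
some $M=M_3\oplus W_2$. Since $\dim(M\cap W)=4$, the dimension of $M\cap E$ is
even, and hence at least two. Thus $R_3$, $R_5$, and $R_4-r_5$ are all at least
one. Equation (\ref{trace}) gives $x+2y\le\sum\la_i-2\la_3$, as required.

To prove (\ref{if}), choose a nonzero $z\in E\cap(W_3\oplus\bar W_3)$, and an
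$M_3$ containing it. The seven-dimensional space
$M_3\oplus W_2\oplus\bar W_2$ contains a second vector $z'\in E$, independent
of $z$. The component of $z'$ in $W_2\oplus\bar W_2$ is null, so both vectors
lie in some $M=M_3\oplus M_2$. Now $\dim(M\cap W)=3$, so the dimension of
$M\cap E$ is odd, and hence at least three. Because $F_3$ and $F_4$ have
codimension two and one in $E$, Eq.~(\ref{R}) gives $R_3\ge1$,
$R_5\ge R_4\ge2$, and $R_4-r_5\ge2$. Equation (\ref{trace}) then gives
$x\le\sum\la_i-2\la_3-2\la_4$. This completes the proof of necessity.

\bigskip
We next show that the conditions are sufficient. Singlets can be added: if
$V_\la$ has a singlet $v$ of type $(x,y)$, and $V_{\la'}$ has a singlet $v'$ of
type $(x',y')$, then $V_{\la+\la'}$ has a singlet
$(x+x',y+y')$.\footnote{This is the familiar Cartan product. It is used in the
same way in Ref.~\cite{Sm}, where the suggestion is credited to Vinberg.}
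Indeed, $\langle v,gv_\la\rangle$ and $\langle v',gv_{\la'}\rangle$ are nonzero
analytic functions on a connected group, so their product is nonzero. Hence
$v\otimes v'$ has a nonzero projection on the representation generated by
$v_\la\otimes v_{\la'}$. We shall build every solution of (\ref{cong}) and
(\ref{ineq}) from the nine singlets of Table 2.

\begin{table}[htb]
\begin{center}
\caption{The elementary singlets. The last two columns give $d=x-\la_5$ and
$t=\la_2-y$, which are additive.}
\bigskip
\begin{tabular}{ccccc}
Representation & $\la$ & $(x,y)$ & $d$ & $t$\\[6pt]
16 & $\om_5$ & $(1/2,\,1/2)$ & 0 & 0\\[2pt]
$\overline{16}$ & $\om_4$ & $(-1/2,\,1/2)$ & 0 & 0\\[2pt]
45 & $\om_2$ & $(0,1)$ & 0 & 0\\[2pt]
120 & $\om_3$ & $(1,0)$ & 1 & 1\\[2pt]
144 & $\om_1+\om_4$ & $(1/2,\,1/2)$ & 1 & 0\\[2pt]
54 & $2\om_1$ & $(0,0)$ & 0 & 0\\[2pt]
945 & $\om_1+\om_3$ & $(0,1)$ & 0 & 0\\[2pt]
4125 & $2\om_3$ & $(0,1)$ & 0 & 1\\[2pt]
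$3696'$ & $\om_2+2\om_4$ & $(1,0)$ & 2 & 2
\end{tabular}
\end{center}
\end{table}

The first four entries are Weyl images of the highest weight that are
orthogonal to the roots of SU(3)$\times$SU(2), so they are singlets. For the
fifth, use $10\times\overline{16}=144+16$. The left side has two singlets
$(\half,\half)$, one formed with $W_3$ and one with $W_2$, while the 16 has only
one.

For the last four entries consider the vectors
\begin{gather*}
z_1=f_1+\bar f_1+f_4-\bar f_4,\qquad z_2=f_2+\bar f_2+f_5-\bar f_5,\\
z_3=f_1-\bar f_1-f_4-\bar f_4+z_4,\qquad
z_4=f_2-\bar f_2+f_5+\bar f_5,\qquad z_5=f_3 .
\end{gather*}
They span a null space that meets $W$ in dimension two. The flag they define is
thus an SO(10,$\,\mathbb C$) image of the flag defined by
$f_1,\dots,f_4,\bar f_5$. With $T=z_1\wedge z_2\wedge z_3$, the tensors
\[
z_1\otimes z_1,\qquad z_1\otimes T,\qquad T\otimes T,\qquad
(z_1\wedge z_2)\otimes(z_1\wedge\dots\wedge z_5)
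\]
therefore lie in the 54, 945, 4125, and $3696'$. It suffices to find, for each,
an SU(3)$\times$SU(2)-invariant tensor of the stated weight whose inner product
with it is nonzero. Let $z^c$ and $z^{\bar c}$ be the components of $z$ along
$f_c$ and $\bar f_c$, and define the invariants
\[
S_{ij}=\sum_{c=1}^3(z_i^cz_j^{\bar c}+z_i^{\bar c}z_j^c),\quad
K_{ij}=\sum_{c=1}^3(z_i^cz_j^{\bar c}-z_i^{\bar c}z_j^c),\quad
\Omega_{ij}=z_i^4z_j^5-z_i^5z_j^4 .
\]
Here $S$ and $K$ carry $(x,y)=(0,0)$, $\Omega$ carries $(0,1)$, and the
determinant of the $W_3$ components of three vectors carries $(1,0)$. One finds
$S_{1j}=2\delta_{1j}$, $S_{2j}=2\delta_{2j}$, and
\[
(\Omega^i)\equiv(\Omega_{23},\Omega_{31},\Omega_{12})=(1,-1,1),\qquad
(K^i)\equiv(K_{23},K_{31},K_{12})=(-2,2,0).
\]
The four required inner products are, with repeated indices summed,
\[
S_{11}=2,\qquad S_{1j}\Omega^j=2,\qquad \Omega^iS_{ij}K^j=-8,\qquad
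\epsilon^{ijklm}S_{1i}S_{2j}z_k^1z_l^2z_m^3=4 .
\]
This establishes Table 2.

Now let $\la,x,y$ satisfy (\ref{cong}) and (\ref{ineq}). By the symmetries
noted above we may assume $y\ge0$ and $d=x-\la_5\ge0$. With $t=\la_2-y$, the
conditions imply
\begin{gather}
d\equiv n_1+n_3\pmod2,\qquad d\le n_3+n_4,\qquad d\le n_1+2n_2+n_3,\label{dcond}\\
t\ge\max\{0,\ d-n_1,\ d-n_4,\ \half(d+n_3-n_1)\}. \label{tcond}
\end{gather}
Take the following numbers of copies of the 144, 120, and $3696'$:
\[
m_1=\min(d,n_1,n_4),\qquad m_2=\min(d-m_1,n_3),\qquad m_3=\half(d-m_1-m_2).
\]
If $m_3>0$, then $m_2=n_3$ and $m_1<d-n_3\le n_4$, so $m_1=n_1$. In that case
(\ref{dcond}) shows that $m_3$ is an integer, that $m_3\le n_2$, and that
$m_1+2m_3\le n_4$. Thus no Dynkin label of $\la$ is exceeded.

The unused labels $n_1-m_1$ and $n_3-m_2$ have the same parity. Exhaust the
smaller with copies of the 945, and the remainder of the larger with copies of
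the 54 or the 4125. Complete $\la$ with copies of the 45, $\overline{16}$, and
16. The sum is a singlet of $V_\la$ with the required $d$. If no 4125 was used,
its value of $t$ is $d-m_1$. Otherwise $m_2=d-m_1$ and $m_3=0$, and its value
of $t$ is $\half(d+n_3-n_1)$. By (\ref{tcond}), its value of $y$ is in either
case at least the required one, which is then reached with SU(2)$_R$. This
proves the first result.\footnote{The two remaining classes of Ref.~\cite{LMW}
follow as well. A singlet $(0,0)$, which leaves $a$ undetermined, exists
exactly when the $\la_i$ are integers with even sum and
$|\la_5|\le\la_1+\la_2-\la_3-\la_4$. There is no singlet at all exactly when
$n_3=n_4=n_5=0$ and $n_1$ is odd: then (\ref{cong}) contradicts (\ref{ia}),
while otherwise (\ref{dcond}) holds with $d=0$ or 1 for $V_\la$ or its
conjugate.}

\bigskip
We turn to the least dimension. The singlets that select $a$ are, up to signs,
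the positive integer multiples of the pair $(x,y)$ of Eq.~(\ref{prim}). The
representations named in the second result all contain this pair. For $y\le x$,
$V_{2x\om_5}$ contains $(x,x)$ and hence $(x,y)$, and the 120 contains $(1,0)$.
For $y>x$, apply Table 2 to
\[
A=2x\om_5+b\om_2,\qquad B=p\om_5+b\om_4,\qquad C=x\om_3+y\om_2 .
\]

To show that nothing smaller will do, extend Weyl's formula to real $n_i\ge0$:
\begin{equation}
\delta(\la)=\prod_{\alpha>0}\Bigl(1+\frac{\la\cdot\alpha}{\rho\cdot\alpha}\Bigr)
=\frac{1}{87091200}\prod_{i<j}(l_i^2-l_j^2), \label{weyl}
\end{equation}
where $\rho=(4,3,2,1,0)$ and $l=\la+\rho$. We use three properties of this
function. It increases with each Dynkin label. It is even in $\la_5$, and
decreases with $|\la_5|$ at fixed $\la_1,\dots,\la_4$. Finally, $\log\delta$ is
concave, so the value of $\delta$ at a convex combination of weights is at
least the smallest of its values at those weights.

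Suppose that $a\le1/6$. Inequality (\ref{ia}) requires
$n_3+\half(n_4+n_5)\ge x$. For $a=1/6$ ($x=\half$) this gives $\delta\ge16$,
and for $a=0$ ($x=1$) it gives $\delta\ge\min(120,126,210)$. In all other cases
$x\ge\frac32$. Lowering the labels brings $\la$ to a convex combination of
$x\om_3$, $2x\om_4$, and $2x\om_5$. The last two have equal dimension, and
\[
\frac{\delta(x\om_3)}{\delta(2x\om_5)}=\frac{x+5}{1152}\cdot\frac{x+2}{2x+5}
\cdot\frac{(x+3)^4}{(2x+3)^2}\cdot\frac{(x+4)^3}{2x+1}\,.
\]
Each of the four factors increases for $x\ge\frac32$, and their product exceeds
$1.16$ at $x=\frac32$. This proves Eq.~(\ref{low}).

For $a>1/6$, let $V_\la$ contain any singlet with $y>x\ge0$, and define
$p=x+y$, $b=y-x$, $A$, $B$, and $C$ from that singlet. We show that
$\delta(\la)$ is at least the right side of Eq.~(\ref{high}), and deal with
multiples afterwards. Two auxiliary weights, $A'=(y,y,y,x,x)$ and
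$B'=(y+b,y,y,y,y)$, will appear. Since $2x\le p\le2y$, they satisfy
\begin{align*}
\frac{\delta(A')}{\delta(A)}&=\frac{(2y+5)_2}{(p+5)_2}\cdot
\frac{(p+2)_2}{(2x+2)_2}\ge1,\\
\frac{\delta(B')}{\delta(B)}&=\frac{(2y+1)_3}{(p+1)_3}\cdot
\frac{2y+b+4}{p+4}\cdot\frac{(2y+b+5)_3}{(2y+5)_3}\ge1 .
\end{align*}

Consider first the case $\la_4\ge x$. Replace $\la_5$ by $h=\max(|\la_5|,x)$,
which does not increase $\delta$. Inequalities (\ref{ib}) and (\ref{id}) give
$\la_2\ge y$ and $\la_1\ge y+h-x$. In terms of its Dynkin labels the new weight
is
\[
2x\om_5+n_2\om_2+n_3\om_3+n_4(\om_4+\om_5)+n_1\om_1+2(h-x)\om_5,
\]
and with $\sigma=n_2+n_3+n_4$ the two inequalities read $h-x\ge b-\sigma$ and
$n_1\ge b-\sigma$. If $\sigma\ge b$, lower $n_1$ and $h-x$ to zero and $\sigma$
to $b$. Otherwise lower $n_1$ and $h-x$ to $b-\sigma$. The result is a convex
combination of $A$, $A'$, $B$, and $B'$, with coefficients $n_2/b$, $n_3/b$,
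$n_4/b$, and $1-\sigma/b$. Hence $\delta(\la)\ge\min\{\delta(A),\delta(B)\}$.

Consider next the case $k\equiv\la_4<x$. Replace $\la_5$ by $k$, which again
does not increase $\delta$. The new weight is
\[
\Lambda_k+n_1\om_1+n_2\om_2+\nu\om_3,\qquad \Lambda_k=2k\om_5+(x-k)\om_3,
\]
where $\nu=\la_3-x\ge0$ by (\ref{ia}). The original weight has
$|x-\la_5|\ge x-k$, so (\ref{ic}) and (\ref{ie}) give
\[
n_2+\nu\ge y-k,\qquad n_1+2n_2+\nu\ge2(y-k).
\]
Put $s=y-k-n_2$. If $s\le0$, lower $(n_1,n_2,\nu)$ to $(0,y-k,0)$. Otherwise
lower $\nu$ to $\nu'=\min(\nu,2s)\ge s$, and $n_1$ to $2s-\nu'$. The result is
a convex combination of
\begin{gather*}
C_k=\Lambda_k+(y-k)\om_2,\qquad G_k=\Lambda_k+(y-k)(\om_1+\om_3),\\
J_k=\Lambda_k+2(y-k)\om_3 .
\end{gather*}
These weights are affine in $k$, so by concavity we need only examine $k=x$ and
$k=0$. We have $C_x=A$ and $C_0=C$, and the labels of $G_x$ and $J_x$ are at
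least those of $A'$.

That leaves $G_0=(p+y,p,p,0,0)$ and $J_0=(p+y,p+y,p+y,0,0)$. We compare them
with $B$, factor by factor, in the first product of Eq.~(\ref{weyl}). The six
roots $\e_i-\e_j$ with $j\le4$ contribute 1 to $\delta(B)$. The ten roots
$\e_i+\e_j$ ($j\le3$), $\e_i\pm\e_5$ ($i\le3$), and $\e_1+\e_4$ each contribute
no more to $\delta(B)$ than to $\delta(G_0)$ or $\delta(J_0)$. The other four
factors of $\delta(B)$ are
\[
1+y/2,\qquad 1+2y/3,\qquad 1+p,\qquad 1+b .
\]
In this order, they are bounded by the factors of $\delta(G_0)$ for the roots
$\e_1-\e_3$, $\e_1-\e_4$, $\e_3-\e_4$, $\e_1-\e_2$. They are also bounded by
the factors of $\delta(J_0)$ for $\e_2+\e_4$, $\e_3+\e_4$, $\e_3-\e_4$,
$\e_2-\e_4$. Hence $\delta(G_0)$ and $\delta(J_0)$ are at least $\delta(B)$,
which proves the bound for integer $x$.

If $x$ is not an integer, then $k\ge\half$, and the endpoint $C_0$ may be
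replaced by $C_{1/2}=(p-\half,p-\half,x,\half,\half)$. Compare this weight with
$A$ in the second product of Eq.~(\ref{weyl}). Its $l_1,l_2$ are no smaller and
its $l_3,l_4,l_5$ are no larger, so no factor with $i\le2$ is smaller. The
products of the other three factors are in the ratio
\[
\frac{(2x+5)(2x+7)}{32(x+1)}=1+\frac{(2x-1)(2x-3)}{32(x+1)},
\]
which is at least one because $2x$ is odd. Hence
$\delta(C_{1/2})\ge\delta(A)$, and $C$ may be omitted.

It remains to check that a multiple of the pair (\ref{prim}) cannot do better.
Multiplying $(x,y)$ by a positive integer multiplies $A$, $B$, and $C$ by that
integer, which cannot lower their dimensions. A new candidate arises only when
$x$ is not an integer and the multiple is even, and then
\[
\delta(2C)=\delta(2x\om_3+2y\om_2)\ge\delta(2x\om_5+2y\om_2)\ge\delta(A).
\]
The first inequality holds factor by factor: $\om_3\cdot\alpha\ge
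\om_5\cdot\alpha$ for every positive root except $\e_4+\e_5$, whose factor
$1+2x$ on the right is matched by that of $\e_3-\e_4$ on the left. This
completes the proof of Eq.~(\ref{high}).

\bigskip
These formulas show how quickly the Higgs representation must grow with the
denominator $p$ of $6a$. For $a\le1/6$, $D(a)$ is of order $p^{10}$. On any
closed subinterval of $1/6<a<1/3$ it is of order $p^{14}$, since there
$\delta(B)$ has that order while $\delta(A)$ and $\delta(C)$ are of order
$p^{17}$.

They also determine the number $N(L)$ of values of $a$ in $[0,1/3]$ with
$D(a)\le L$. For each $n\ge3$ there are $\varphi(n)/2$ values $a\le1/6$ with
$p+q=n$, where $\varphi$ is Euler's function. Equation (\ref{low}) admits
$n\le(302400L)^{1/10}+O(1)$, and
$\sum_{n\le m}\varphi(n)=3m^2/\pi^2+O(m\log m)$. For $a>1/6$ we have
$1\le b\le p$, $y\ge p/2$, and $\max(2x,b)\ge p/2$, so each dimension in
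Eq.~(\ref{ABC}) exceeds a constant times $p^{10}b^3$. This forces
$b=O(L^{1/13})$ and $p=O((L/b^3)^{1/10})$, which leaves $O(L^{2/13})$ pairs.
Therefore
\begin{equation}
N(L)=\frac{3}{2\pi^2}\,(302400\,L)^{1/5}+O(L^{2/13}). \label{count}
\end{equation}
Asymptotically, the Higgs dimension must be multiplied by 32 to double the
number of available hypercharge assignments.

The standard model stands at the opposite extreme. Let $V_\la$ be any spinorial
representation, conjugated if necessary so that $\la_5\le-\half$. Choose $d=0$
or 1 with the parity of $n_1+n_3$, and put $x=y=\la_5+d$. Then
$0<|x|\le\la_4$ and $d\le n_1+n_3$, from which (\ref{cong}) and all of
(\ref{ineq}) follow. Thus \emph{every} spinorial representation allows $a=1/6$.
No other value has this property, since the 16 allows no other.

The pattern observed in Ref.~\cite{LMW} therefore persists in all dimensions,
with the growth given by Eqs.~(\ref{low}), (\ref{high}), and (\ref{count}). Of
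all the hypercharge assignments that SO(10) admits, the observed one requires
the smallest Higgs representation, and it alone is compatible with every
spinorial Higgs field.

\end{document}
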